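\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\CC{\mathcal{C}}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\length{length}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A variational proof of the variance asymptotics for the zeros of dependent Gaussian trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
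We give a short proof of Gass's theorem on the variance of the number of zeros of Gaussian trigonometric polynomials with dependent coefficients, and of its extension to asymptotically stationary Gaussian processes. The two-point Kac density is written as the maximum of $m\cos\alpha+b\alpha$ over one real parameter $\alpha$. The convergence of the variance and the positivity of its limit are both read off from this expression. Apart from elementary analysis, the only result we use is the Kac--Rice formula.
\end{abstract}

\tableofcontents

\section{Introduction}

Granville and Wigman \cite{GW} proved that the number of zeros of a trigonometric polynomial with independent standard Gaussian coefficients has a variance asymptotically proportional to the degree. Lubinsky and Pritsker \cite{LP} obtained the analogous result for random orthogonal polynomials. For stationary dependent coefficients, the mean was studied in \cite{ADP,APP} and the variance was found by Gass \cite{Gas}, who later treated the higher cumulants in \cite{Gas2}. The purpose of this note is to give a simpler proof of the two main theorems of \cite{Gas}.

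\medskip
Here is the model. Let $\T=\R/2\pi\Z$, and let $(a_k)$ and $(b_k)$ be independent centered stationary Gaussian sequences such that
\[\E[a_ka_l]=\E[b_kb_l]=\rho(k-l),\qquad \rho(k)=\frac1{2\pi}\int_\T e^{-iky}\psi(y)\dd y.\]
We write $Z_X(I)$ for the number of zeros of a process $X$ in a set $I$, and we consider
\[X_n(s)=\frac1{\sqrt n}\sum_{k=1}^n\big(a_k\cos(ks)+b_k\sin(ks)\big).\]

\begin{theorem}[Gass]\label{thm1}
If the spectral density $\psi$ is continuous and positive, then for every interval $I\subseteq\T$,
\[\lim_{n\to\infty}\frac{\Var Z_{X_n}(I)}{n}=\length(I)\,\gamma_2.\]
The constant $\gamma_2$ is positive and is given by \eqref{gamma} below with $r_\infty(\tau)=\sin(\tau)/\tau$. In particular it is the same as for independent coefficients.
\end{theorem}

This is a special case of a statement about general processes. Let $I$ be a bounded open interval of $\R$, an open arc of $\T$, or $\T$ itself. Let $(X_n)$ now be any sequence of centered Gaussian processes on $I$. Denote by $r_n$ the covariance function of $Y_n=X_n(\cdot/n)$, which lives on $nI$, and by $\dist$ the distance on $\R$ or on the circle $n\T$ of length $2\pi n$. Let $r_\infty(s,t)=r_\infty(t-s)$ be the covariance function of a nonzero stationary Gaussian process on $\R$, and let $\psi$ be a function on $I$ with values between two positive constants. We write $r^{(u,v)}=\partial_s^u\partial_t^vr$.

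\begin{theorem}[Gass]\label{thm2}
Assume the following.
\begin{itemize}
\item[$(H_1)$] Each $X_n$ has $\CC^2$ paths, and for $u,v\le2$,
\[r_n^{(u,v)}(nx+s,nx+t)\longrightarrow\psi(x)\,r_\infty^{(u,v)}(s,t),\]
uniformly over $x\in I$ and over bounded $s,t$ for which the left side is defined.
\item[$(H_2)$] For some positive continuous $g\in L^2(\R)$ vanishing at infinity, one has $|r_n^{(u,v)}(s,t)|\le g(\dist(s,t))$ for all $n$, all $s,t\in nI$ and $u,v\le1$.
\end{itemize}
Then $\Var Z_{X_n}(I)/n\to\length(I)\,\gamma_2$, where $\gamma_2>0$ depends only on $r_\infty$. Explicitly, put $\lambda^2=-r_\infty''(0)/r_\infty(0)$, $\beta=\arcsin(r_\infty/r_\infty(0))$ and
\[\Phi_\tau(\alpha)=\frac{\lambda^2-\beta'(\tau)^2}{\cos\beta(\tau)}\,\cos\alpha-\alpha\,\beta''(\tau).\]
Then
\begin{equation}\label{gamma}
\gamma_2=\frac2{\pi^2}\int_0^\infty\Big(\max_{|\alpha|\le\pi/2}\Phi_\tau(\alpha)-\Phi_\tau(\beta(\tau))\Big)\dd\tau.
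\end{equation}
\end{theorem}

Like \cite{Gas}, and like Cuzick \cite{Cuz} in the stationary case, we pass to the limit in the Kac--Rice integral by means of a bound that is quadratic in the correlations. The simplification comes from formula \eqref{max} below, which expresses the Kac density as a maximum. It replaces three parts of the earlier proof.
\begin{itemize}
\item In \cite{Gas} the density is a function of an invertible $4\times4$ covariance matrix, so uniform invertibility has to be proved from a spectral criterion. Formula \eqref{max} is continuous as soon as $|r|<1$.
\item The quadratic bound is obtained in \cite{Gas} by expanding determinants, inverses and Gaussian integrals. Here it follows from $\cos\alpha\le1-\alpha^2/4$.
\item The positivity of $\gamma_2$ is quoted in \cite{Gas} from Ancona and Letendre \cite{AL}. Their proof uses the Wiener chaos expansion of the number of zeros, as do those in \cite{Slud,LR,ABF}. Here it comes from testing the maximum at $\alpha=\arcsin r$.
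\end{itemize}
In addition, we check $(H_1)$ and $(H_2)$ for trigonometric polynomials with one summation by parts, in place of the complex-analytic estimates of \cite{Gas}.

\medskip
Several ingredients are not ours. Evaluating the maximum in \eqref{max} gives back the classical arcsine formula for the Kac density; see \cite{CL,Cuz}, and \cite{LP,DN} for non-stationary processes. Viewing a normalized process as a curve on a sphere is familiar from \cite{EK}. The Taylor argument near the diagonal is standard, and is the one used in \cite{Gas}. The total derivative that appears in Section~\ref{sec:pos} occurs, split among the chaoses, in the work of Assaf, Buckley and Feldheim \cite{ABF}. What we believe to be new is the use of the maximum, and the resulting formula \eqref{gamma} with a nonnegative integrand.

Section~\ref{sec2} establishes the formula for the Kac density and two bounds on it. Section~\ref{sec3} proves Theorem~\ref{thm2} and then Theorem~\ref{thm1}.

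\section{The Kac density as a maximum}\label{sec2}

Throughout this section, $Y$ is a centered Gaussian process with $\CC^2$ paths and \emph{unit variance}, defined on an interval $J$ of the line or of a circle. Its covariance function is $r$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb P)$ and set $\lambda(s)=\|Y'(s)\|$. Almost sure convergence of Gaussian variables implies convergence in $L^2(\mathbb P)$, so $Y$ is also a $\CC^2$ curve in that space. It lies on the unit sphere, hence $Y'(s)$ is orthogonal to $Y(s)$.

\subsection{Kac--Rice formula}

We use the following classical result \cite[Thm.~3.2]{AW}. It applies to a full circle after removing one point, which is almost surely not a zero.

\begin{proposition}[Kac--Rice formula]\label{KR}
Suppose that $|r(s,t)|<1$ for $s\ne t$, and let $Z=Z_Y(J)$. Then $\E[Z]=\int_J\rho_1$ and $\E[Z(Z-1)]=\iint_{J^2}\rho_2$, where
\[\rho_1(s)=\frac{\lambda(s)}\pi,\qquad
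\rho_2(s,t)=\frac{\E\big[\,|Y'(s)Y'(t)|\;\big|\;Y(s)=Y(t)=0\big]}{2\pi\sqrt{1-r(s,t)^2}}.\]
\end{proposition}

\subsection{A variational expression}

\begin{lemma}\label{abs}
Every centered Gaussian pair $(\xi,\zeta)$, degenerate or not, satisfies
\[\frac\pi2\,\E|\xi\zeta|=\max_{|\alpha|\le\pi/2}\big(\|\xi\|\,\|\zeta\|\cos\alpha+\alpha\,\E[\xi\zeta]\big).\]
\end{lemma}

\begin{proof}
By homogeneity we may take $\|\xi\|=\|\zeta\|=1$. Put $a=\E[\xi\zeta]=\cos\phi$. In polar coordinates the pair has the law of $(R\cos\Theta,R\cos(\Theta-\phi))$, with $\Theta$ uniform and independent of $R$, and $\E[R^2]=2$. The product of the coordinates is $\frac12R^2(a+\cos(2\Theta-\phi))$. Therefore
\[\pi\,\E|\xi\zeta|=\int_{-\pi/2}^{\pi/2}|a-\sin\theta|\dd\theta
=\max_{|\alpha|\le\pi/2}\int_{-\pi/2}^{\pi/2}\sgn(\alpha-\theta)(a-\sin\theta)\dd\theta,\]
the maximum being attained at $\alpha=\arcsin a$. The last integral equals $2(\cos\alpha+a\alpha)$.
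\end{proof}

At a pair $(s,t)$ with $|r(s,t)|<1$, define $\beta=\arcsin r$ and
\[\sigma_1=\sqrt{\lambda(s)^2-(\partial_s\beta)^2},\qquad
\sigma_2=\sqrt{\lambda(t)^2-(\partial_t\beta)^2},\qquad
m=\frac{\sigma_1\sigma_2}{\cos\beta},\qquad b=\partial_s\partial_t\beta.\]
Differentiating $r=\sin\beta$ gives
\begin{equation}\label{deriv}
\partial_s\beta=\frac{r^{(1,0)}}{\cos\beta},\qquad
\partial_t\beta=\frac{r^{(0,1)}}{\cos\beta},\qquad
b=\frac{r^{(1,1)}+r\,\partial_s\beta\,\partial_t\beta}{\cos\beta}.
\end{equation}

\begin{proposition}\label{formula}
The numbers $\sigma_1$ and $\sigma_2$ are the distances from $Y'(s)$ and $Y'(t)$ to the plane spanned by $Y(s)$ and $Y(t)$. Moreover $\rho_2\le m/2\pi$ and
\begin{equation}\label{max}
\pi^2\rho_2(s,t)=\max_{|\alpha|\le\pi/2}\,(m\cos\alpha+b\alpha).
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi$ and $\zeta$ be the components of $Y'(s)$ and $Y'(t)$ orthogonal to that plane. By Gaussian conditioning, $\rho_2=\E|\xi\zeta|/(2\pi\cos\beta)$. The plane has the orthonormal basis formed by $Y(s)$ and $N=(Y(t)-rY(s))/\cos\beta$, so $\xi=Y'(s)-(\partial_s\beta)N$. Hence $\|\xi\|=\sigma_1$, and $\|\zeta\|=\sigma_2$ by symmetry. Since $\E[NY'(t)]=-r\,\partial_t\beta$, we also get
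\[\E[\xi\zeta]=\E[\xi\,Y'(t)]=r^{(1,1)}+r\,\partial_s\beta\,\partial_t\beta=b\cos\beta.\]
The Cauchy--Schwarz inequality now gives the bound, and Lemma~\ref{abs} gives \eqref{max}.
\end{proof}

\subsection{Two bounds}

\begin{lemma}\label{bounds}
Suppose that $1/M\le\lambda(s)\le M$ and $\|Y''(s)\|\le M$ for all $s\in J$.
\begin{itemize}
\item[(a)] If $s$ and $t$ are the endpoints of a segment of $J$ of length $\tau\in(0,M^{-2}]$, then $|r(s,t)|<1$ and $\rho_2(s,t)\le M$.
\item[(b)] If $|r(s,t)|\le1-\delta$ with $\delta>0$, then for a constant $C$ depending only on $M$ and $\delta$,
\[|\rho_2(s,t)-\rho_1(s)\rho_1(t)|\le C\varepsilon^2,\qquad\text{where}\quad\varepsilon=\max_{u,v\le1}|r^{(u,v)}(s,t)|.\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Say $t=s+\tau$. Taylor's formula gives $\|Y(t)-Y(s)-\tau Y'(s)\|\le M\tau^2/2$. Thus $\sqrt{1-r^2}$, which is the distance from $Y(t)$ to the line $\R Y(s)$, is at least $\tau\lambda(s)-M\tau^2/2\ge\tau/2M$. The same inequality shows that $\sigma_1\le M\tau/2$, and likewise $\sigma_2\le M\tau/2$. So $\rho_2\le m\le M^3\tau/2\le M$.

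(b) Put $p=\lambda(s)\lambda(t)=\pi^2\rho_1(s)\rho_1(t)$, so that $p\ge M^{-2}$, and note that $\varepsilon\le M^2$. By \eqref{deriv}, the numbers $\partial_s\beta$, $\partial_t\beta$ and $b$ are $O(\varepsilon)$. It follows that $\sigma_1=\lambda(s)+O(\varepsilon^2)$ and $\sigma_2=\lambda(t)+O(\varepsilon^2)$. Also $1/\cos\beta=1+O(\varepsilon^2)$, so $m=p+O(\varepsilon^2)$. In \eqref{max}, take $\alpha=0$ for a lower bound, and use $\cos\alpha\le1-\alpha^2/4$ on $[-\pi/2,\pi/2]$ for an upper bound:
\[m\le\pi^2\rho_2\le|m-p|+\max_{\alpha\in\R}\Big(p-\frac{p\alpha^2}4+b\alpha\Big)=p+|m-p|+\frac{b^2}p.\]
Both ends are $p+O(\varepsilon^2)$.
\end{proof}

\section{Proofs of the theorems}\label{sec3}

\subsection{Proof of Theorem \ref{thm2}: convergence}\label{sec:conv}

We first reduce to unit variance. By $(H_1)$, the function $s\mapsto r_n(nx+s,nx+s)$ tends to the constant $\psi(x)r_\infty(0)$ and its first two derivatives tend to zero, uniformly in $x$ and locally uniformly in $s$. For large $n$ we may therefore replace $Y_n(s)$ by $Y_n(s)/\|Y_n(s)\|$, which has the same zeros. By Leibniz's rule, the new processes satisfy $(H_1)$ with $\psi=1$ and limit $r_\infty/r_\infty(0)$, and they satisfy $(H_2)$ with a multiple of $g$. From now on $r_n(s,s)=r_\infty(0)=1$ and $\psi=1$.

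Letting $n\to\infty$ in $(H_2)$ shows that $r_\infty$ and $r_\infty'$ vanish at infinity. Hence $\lambda>0$, since otherwise the limit process would be constant. Also $|r_\infty(\tau)|<1$ for $\tau\ne0$, since otherwise $|r_\infty|$ would be $\tau$-periodic. Consequently there are $M\ge1$ and $\delta>0$ such that, for large $n$ and all $s,t\in nI$,
\begin{equation}\label{unif}
\frac1M\le\|Y_n'(s)\|\le M,\qquad\|Y_n''(s)\|\le M,\qquad
|r_n(s,t)|\le1-\delta\ \text{ if }\dist(s,t)\ge M^{-2}.
\end{equation}
The first two bounds come from $(H_1)$. The third comes from $(H_2)$ at distances beyond which $g\le1/2$, and from $(H_1)$ at the remaining, bounded, distances.

Assume for now that $I$ is not a circle with one point removed. Then for large $n$, any two points of $nI$ at distance at most $1$ are joined in $nI$ by a segment of that length. By \eqref{unif} and Lemma~\ref{bounds}(a), Proposition~\ref{KR} applies to $Y_n$. Let $\rho_{1,n}$ and $\rho_{2,n}$ be its Kac densities. We obtain
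\[\frac{\Var Z_{X_n}(I)}n=\int_I\rho_{1,n}(nx)\dd x+\int_I\int_\R F_n(x,\tau)\dd\tau\dd x,\]
where
\[F_n(x,\tau)=\rho_{2,n}(nx,nx+\tau)-\rho_{1,n}(nx)\rho_{1,n}(nx+\tau)\]
if $nx+\tau\in nI$ and $\dist(nx,nx+\tau)=|\tau|$, and $F_n(x,\tau)=0$ otherwise. Lemma~\ref{bounds} and $(H_2)$ give the integrable majorant
\[|F_n(x,\tau)|\le C\big(\mathbf 1_{|\tau|\le1}+g(|\tau|)^2\big).\]
On the set $|r|<1$, the right side of \eqref{max} is a continuous function of $\lambda(s)$, $\lambda(t)$ and the four numbers $r^{(u,v)}(s,t)$, $u,v\le1$. So by $(H_1)$, for fixed $x\in I$ and $\tau\ne0$,
\[\rho_{1,n}(nx)\to\frac\lambda\pi,\qquad
\pi^2F_n(x,\tau)\to\max_{|\alpha|\le\pi/2}\Phi_\tau(\alpha)-\lambda^2.\]
The last limit is even in $\tau$. By dominated convergence, $\Var Z_{X_n}(I)/n\to\length(I)\,\gamma_2$ with
\begin{equation}\label{gamma0}
\gamma_2=\frac\lambda\pi+\frac2{\pi^2}\int_0^\infty\Big(\max_{|\alpha|\le\pi/2}\Phi_\tau(\alpha)-\lambda^2\Big)\dd\tau,
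\end{equation}
and this integral converges absolutely.

Finally, if $I$ is a circle with one point removed, cut off a short arc $I'$ at one end. The standard deviations of $Z_{X_n}(I)$ and $Z_{X_n}(I\setminus I')$ differ by at most that of $Z_{X_n}(I')$. Apply the result to $I'$ and $I\setminus I'$, and let the length of $I'$ tend to zero.

\subsection{Proof of Theorem \ref{thm2}: positivity}\label{sec:pos}

The choice $\alpha=\beta(\tau)$ turns the integrand of \eqref{gamma0} into a derivative:
\[\Phi_\tau(\beta)-\lambda^2=-\beta'^2-\beta\beta''=-(\beta\beta')'.\]
We have $\beta'=r_\infty'/\sqrt{1-r_\infty^2}$, so $\beta\beta'\to0$ at infinity. As $\tau\downarrow0$, we have $r_\infty'\sim-\lambda^2\tau$ and $1-r_\infty^2\sim\lambda^2\tau^2$, so $\beta\beta'\to-\pi\lambda/2$. Thus, as an improper integral,
\[\frac\lambda\pi+\frac2{\pi^2}\int_0^\infty\big(\Phi_\tau(\beta(\tau))-\lambda^2\big)\dd\tau=0.\]
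Subtracting this from \eqref{gamma0} gives \eqref{gamma}, whose integrand is continuous and nonnegative.

If $\gamma_2$ were zero, then for every $\tau>0$ the interior point $\beta(\tau)\in(-\pi/2,\pi/2)$ would maximize $\Phi_\tau$. This would give
\[0=-\Phi_\tau'(\beta)\cos\beta=(\lambda^2-\beta'^2)\sin\beta+\beta''\cos\beta=\lambda^2r_\infty+r_\infty''.\]
Then $r_\infty(\tau)=\cos(\lambda\tau)$, which does not vanish at infinity. Hence $\gamma_2>0$.\qed

\subsection{Proof of Theorem \ref{thm1}}

We verify $(H_1)$ and $(H_2)$ on $\T$. They then hold on every open arc, and endpoints play no role because they are almost surely not zeros. Let $D_n(y)=\frac1n\sum_{k=1}^ne^{iky/n}$. Inserting the definition of $\rho$ into $r_n(s,t)=\frac1n\sum_{k,l}\rho(k-l)\cos\frac{ks-lt}n$ and differentiating, we find
\begin{equation}\label{kernel}
r_n^{(u,v)}(s,t)=\frac1{2\pi}\,\mathrm{Re}\int_{n\T}D_n^{(u)}(s-y)\,\overline{D_n^{(v)}(t-y)}\;\psi(y/n)\dd y.
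\end{equation}
The weights $(k/n)^u$ are nonnegative, nondecreasing in $k$, and equal to $1$ at $k=n$. Summation by parts therefore writes $i^{-u}D_n^{(u)}(y)$ as a convex combination of the sums $\frac1n\sum_{k=j}^ne^{iky/n}$. For $|y|\le\pi n$, each of these has modulus at most $1$, and at most $1/|n\sin(y/2n)|\le\pi/|y|$. Hence
\begin{equation}\label{abel}
|D_n^{(u)}(y)|\le w(\dist(y,0)),\qquad\text{where}\quad w(d)=\min(1,\pi/|d|).
\end{equation}

\emph{Hypothesis $(H_2)$.} Let $d=\dist(s,t)$, $w_1=w(\dist(s,y))$ and $w_2=w(\dist(t,y))$. One of the two distances to $y$ is at least $d/2$, so
\[w_1w_2\le\min(w_1,w_2)^{2/3}\max(w_1,w_2)^{4/3}\le w(d/2)^{2/3}\big(w_1^{4/3}+w_2^{4/3}\big).\]
Since $w^{4/3}$ is integrable on $\R$ and $\psi$ is bounded, \eqref{kernel} and \eqref{abel} give $(H_2)$ with $g(d)=Cw(d/2)^{2/3}$, which is square integrable.

\emph{Hypothesis $(H_1)$.} Evaluate \eqref{kernel} at $(nx+s,nx+t)$ with $|s|,|t|\le A$, and shift $y$ by $nx$. By \eqref{abel}, replacing $\psi(x+y/n)$ by $\psi(x)$ causes an error of at most
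\begin{equation}\label{error}
C_A\int_\R\frac{|\psi(x+y/n)-\psi(x)|}{1+y^2}\dd y.
\end{equation}
This tends to zero uniformly in $x$, because $\psi$ is bounded and uniformly continuous. What remains is $\psi(x)$ times the value of \eqref{kernel} for independent standard coefficients, that is
\[\psi(x)\,\partial_s^u\partial_t^v\,\frac1n\sum_{k=1}^n\cos\frac{k(s-t)}n.\]
These Riemann sums converge, locally uniformly in $s$ and $t$, to $\psi(x)\,\partial_s^u\partial_t^v\int_0^1\cos(\theta(s-t))\dd\theta$. This is $(H_1)$ with $r_\infty(\tau)=\sin(\tau)/\tau$, and Theorem~\ref{thm2} concludes the proof.\qed

\begin{remark}
The same argument proves Theorem~\ref{thm1} when $\psi$ is merely measurable, with $0<c\le\psi\le C$. Indeed, by \eqref{kernel}, the variance of any linear combination of values of $Y_n$ and its derivatives lies between $c$ and $C$ times its value for $\psi=1$. So the norms $\|Y_n^{(u)}(s)\|$, and the distances from $Y_n'(s)$ and $Y_n(t)$ to the line $\R Y_n(s)$, are comparable to those of the independent model. The normalized process thus inherits \eqref{unif} from that model, where the last bound holds with any fixed positive threshold in place of $M^{-2}$. The proof of $(H_2)$ used only the boundedness of $\psi$. Finally, \eqref{error} tends to zero at every Lebesgue point $x$ of $\psi$, and convergence for almost every $x$ suffices for dominated convergence in Section~\ref{sec:conv}.
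\end{remark}

\end{document}
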